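\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lin}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\QNA}{\operatorname{QNA}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\eps}{\varepsilon}

\title[Property A and norm-attaining endomorphisms]{Lindenstrauss property A, compact operators and norm-attaining endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

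\begin{document}

\begin{abstract}
We prove that Lindenstrauss property A implies its version for compact operators, answering a question of Mart\'in \cite{MarSurvey}. In fact, a real or complex Banach space $X$ has property A if and only if every operator defined on $X$ attains its norm after composition with suitable automorphisms arbitrarily close to the identity. Hence property A gives density of norm-attaining operators in every operator ideal, even for the ideal norm. It also coincides with property quasi A, which solves a problem of Choi, Choi, Jung and Mart\'in \cite{CCJM}. We then show that $X$ has the Radon--Nikod\'ym property if and only if the norm-attaining operators from $X$ into itself are dense for every equivalent norm. This strengthens the theorem of Bourgain \cite{Bou} and Huff \cite{Huf}, in which the domain and the range carry different norms. Finally, every Banach space that contains $c_0$ and has weak$^*$ separable dual admits an equivalent norm whose norm-attaining endomorphisms are nowhere dense.
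\end{abstract}

\maketitle

\section{Introduction}

We work with nonzero Banach spaces over the field $\KK$ of real or complex numbers. Given two such spaces $X$ and $Y$, the symbols $\Lin(X,Y)$ and $\K(X,Y)$ stand for the bounded and the compact operators from $X$ into $Y$. An operator $T$ \emph{attains its norm} when the supremum of $\|Tx\|$ over the unit ball is a maximum, and $\NA(X,Y)$ is the set of operators with this property. For endomorphisms we write $\Lin(X)$ and $\NA(X)$.

In his study of vector-valued versions of the Bishop--Phelps theorem \cite{BP}, Lindenstrauss \cite{Lin} said that $X$ has \emph{property A} if $\NA(X,Y)$ is dense in $\Lin(X,Y)$ for all $Y$. He proved that reflexive spaces and $\ell_1$ have this property, while $c_0$, $C[0,1]$ and $L_1[0,1]$ do not. Bourgain \cite{Bou} extended the positive result to spaces with the Radon--Nikod\'ym property (RNP), and Schachermayer \cite{Sch} showed that every separable space can be renormed to have property A. We refer to \cite{Aco} for a survey.

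After constructing compact operators that are not limits of norm-attaining operators \cite{MarCompact}, Mart\'in introduced \emph{property A$^k$}, which requires $\NA(X,Y)\cap\K(X,Y)$ to be dense in $\K(X,Y)$ for all $Y$. He asked whether property A implies property A$^k$ \cite[Question~1.2]{MarSurvey}. The difficulty is that property A gives no control on the approximants of a compact operator. The implication was known when $X^*$ has the approximation property, since one can then restrict to finite-dimensional ranges \cite[Section~3]{MarSurvey} (see also \cite{KLMWfr}). Property A$^k$ was also known to follow from the usual sufficient conditions for property A, because their proofs produce compact perturbations.

Our first result answers this question affirmatively for all Banach spaces. We prove that $X$ has property A exactly when, for every $Y$, every $T\in\Lin(X,Y)$ and every $\eps>0$, there is an automorphism $U$ of $X$ with
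$$
\|U-I\|<\eps\quad\text{and}\quad TU\in\NA(X,Y)
$$
(Theorem~\ref{thm:A}). The approximant $TU$ has the same range as $T$ and lies in the same operator ideals. Thus property A passes to compact, weakly compact, nuclear and absolutely summing operators, and the approximation holds in the corresponding ideal norm (Corollary~\ref{cor:ideals}).

The same theorem settles a second question. Choi, Choi, Jung and Mart\'in \cite{CCJM} say that $T$ \emph{quasi attains its norm} if the closure of the image of the unit ball contains a vector of norm $\|T\|$. \emph{Property quasi A} is defined like property A, with these operators in place of the norm-attaining ones. Whether the two properties are equivalent was asked in \cite[Problem~7.7]{CCJM}, and the problem is recorded as open in \cite[Section~2]{GMMR}. We show that they are equivalent. The corresponding properties of range spaces are known to differ \cite{CCJM}.

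Theorem~\ref{thm:A} also shows that property A can be tested on the identity map from $X$ onto its renormings. Maps of this kind appear in the converse of Bourgain's theorem. Building on \cite{Bou}, Huff \cite{Huf} proved that a space without the RNP has \emph{two} equivalent norms such that the identity from the first to the second is not a limit of norm-attaining operators. Does \emph{one} norm suffice, that is, can such a space be renormed so that $\NA(X)$ is not dense in $\Lin(X)$? For a space isomorphic to a square $Z\oplus Z$, one can place Huff's two norms on the two summands. We recall the general question from survey lectures of Mart\'in, but know of no printed source for it and of no earlier solution. Related renormings due to Ostrovskii and to Dantas, Jung and Mart\'in (see \cite[Section~5]{DJM}) give an endomorphism that does not attain its norm. They exist on every infinite-dimensional space, so they do not detect the RNP.

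We prove that one norm does suffice, and that it can be taken arbitrarily close to the given norm (Theorem~\ref{thm:one-norm}). Therefore
$$
X\text{ has the RNP}\quad\Longleftrightarrow\quad\overline{\NA(X)}=\Lin(X)\text{ for every equivalent norm on }X
$$
(Corollary~\ref{cor:RNP}). Moreover, when the RNP fails, every automorphism that is not a multiple of the identity lies outside $\overline{\NA(X)}$ for some equivalent norm. In the opposite direction, Partington \cite{Par} showed that every space has an equivalent norm for which $\NA(X)$ is dense.

For a large class of spaces, density can fail in every open set of operators. If $X$ contains $c_0$ and $X^*$ is weak$^*$ separable, we construct an equivalent norm for which $\NA(X)$ is nowhere dense in $\Lin(X)$ (Theorem~\ref{thm:nowhere}). This applies, for instance, to $c_0$, $C[0,1]$ and $\ell_\infty$.

Several ingredients come from earlier work. Property A was applied to isomorphic embeddings in \cite{Lin} and \cite{JMR}, in order to obtain geometric information on the unit ball. The rank-one correction in Lemma~\ref{lem:absorb} goes back to Stegall \cite{Ste}. We write it as a composition with a rank-one perturbation of the identity, as Han, Mart\'in and Rodr\'iguez-Vidanes do for additive renormings of the domain \cite[Lemma~3.1]{HMR}. The use of a series of distances against a non-dentable set is the idea of \cite{Bou,Huf}. In Section~\ref{sec:c0}, the comparison between flat and strictly convex directions follows \cite[Proposition~4]{Lin}, and the norm belongs to the family of constructions of \cite{Read,KLMWRead}, where a rapidly convergent series of seminorms is attached to a norm of $c_0$ type.

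Section~\ref{sec:prelim} contains the notation and two standard lemmas. Property A is studied in Section~\ref{sec:A}, the RNP in Section~\ref{sec:RNP}, and spaces containing $c_0$ in Section~\ref{sec:c0}.

\section{Preliminaries}\label{sec:prelim}

This section fixes our conventions and records the facts on quasi norm attainment and dentability that will be used later.

\subsection{Notation}
The closed unit ball and the unit sphere of $X$ are $B_X$ and $S_X$, and $I$ is the identity operator. An \emph{automorphism} is an invertible element of $\Lin(X)$. For $f\in X^*$ and $y\in Y$, the operator $f\otimes y$ maps $x$ to $f(x)y$. If $p$ is an equivalent norm on $X$, we put $X_p:=(X,p)$, and we denote by $B_p$ its closed unit ball, by $p^*$ its dual norm, and by $\|\cdot\|_p$ the norm of $\Lin(X_p)$. The spaces $\Lin(X)$, $\Lin(X,X_p)$ and $\Lin(X_p)$ have the same elements and the same topology, so closures may be taken in any of them.

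\subsection{Quasi norm attainment}
Let $\QNA(X,Y)$ be the set of operators that quasi attain their norms, and put $\QNA(X):=\QNA(X,X)$. Clearly, $\NA(X,Y)\subseteq\QNA(X,Y)$. The next observation is from \cite[Section~2]{CCJM}, where the idea is attributed to Pay\'a.

\begin{lemma}\label{lem:qna}
If $T$ is an isomorphism from $X$ onto $Y$ and $T\in\overline{\QNA(X,Y)}$, then $T\in\overline{\NA(X,Y)}$.
\end{lemma}
\begin{proof}
Surjective isomorphisms form an open set, so it suffices to show that every surjective isomorphism $S\in\QNA(X,Y)$ attains its norm. Take $x_n\in B_X$ with $Sx_n\to y$ and $\|y\|=\|S\|$. Then $S^{-1}y=\lim_nx_n\in B_X$, and $S$ attains its norm at this point.
\end{proof}

\subsection{Non-dentable sets}
A \emph{slice} of a bounded set $D\subseteq X$ is a nonempty set of the form $\{u\in D\colon\re h(u)>\alpha\}$, where $h\in X^*$ and $\alpha\in\mathbb R$. We use the following classical facts, for which we refer to \cite{DU}.
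\begin{enumerate}
\item[(D1)] A Banach space has the RNP if and only if each of its nonempty bounded subsets has slices of arbitrarily small diameter.
\item[(D2)] A Banach space without the RNP has a separable closed subspace without the RNP.
\item[(D3)] The RNP is stable under isomorphisms and finite direct sums. In particular, its failure passes to closed subspaces of finite codimension.
\end{enumerate}

\begin{lemma}\label{lem:nondent}
Let $H$ be a Banach space without the RNP and let $\eta>0$. There are $d>0$ and a nonempty separable, closed, absolutely convex set $D\subseteq\eta B_H$ such that
\begin{equation}\label{eq:nondent}
u\in\cconv\{v\in D\colon\|v-u\|\ge d\}\quad\text{for every }u\in D.
\end{equation}
\end{lemma}
\begin{proof}
By (D1) and (D2), there are $d>0$ and a nonempty separable set $D_0\subseteq\eta B_H$ whose slices all have diameter greater than $2d$. Let $D$ be the closed absolutely convex hull of $D_0$. An open half-space that meets $D$ also meets $\theta D_0$ for some scalar $\theta$ of modulus one. Hence every slice of $D$ contains a slice of some $\theta D_0$, and so has diameter greater than $2d$. If \eqref{eq:nondent} failed at $u$, the separation theorem would give a slice of $D$ inside the ball of center $u$ and radius $d$, which is impossible.
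\end{proof}

\section{Property A}\label{sec:A}

Here we characterize property A by means of automorphisms close to the identity, and we deduce its version for operator ideals. The plan is to apply property A to an identity map whose range norm encodes the given operator. The following lemma will take us back to the original range space.

\begin{lemma}\label{lem:absorb}
Let $T\in\Lin(X,Y)$ and $\eta>0$, and put $p(x):=\|Tx\|+\eta\|x\|$ for $x\in X$. For every $z\in X$ with $Tz\ne0$, there is $V\in\Lin(X)$ such that
$$
\|V-I\|\le\eta\frac{\|z\|}{\|Tz\|},\qquad\|TVz\|=p(z),\qquad\text{and}\qquad\|TVx\|\le p(x)\quad\text{for all }x\in X.
$$
\end{lemma}
\begin{proof}
Take $h\in S_{X^*}$ with $h(z)=\|z\|$, and define
$$
V:=I+\frac{\eta}{\|Tz\|}\,h\otimes z.
$$
The bound on $\|V-I\|$ is clear. For $x\in X$, we have
$$
TVx=Tx+\eta\,h(x)\frac{Tz}{\|Tz\|},
$$
so $\|TVx\|\le p(x)$. For $x=z$, both summands are positive multiples of $Tz$, and their norms add up to $p(z)$.
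\end{proof}

\begin{theorem}\label{thm:A}
For a Banach space $X$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] $X$ has property A.
\item[\rm(b)] $X$ has property quasi A.
\item[\rm(c)] $I\in\overline{\NA(X,X_p)}$ for every equivalent norm $p$ on $X$.
\item[\rm(d)] For every Banach space $Y$, every $T\in\Lin(X,Y)$ and every $\eps>0$, there is an automorphism $U$ of $X$ such that $\|U-I\|<\eps$ and $TU\in\NA(X,Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (a)$\Rightarrow$(b) is immediate, and (b)$\Rightarrow$(c) follows from Lemma~\ref{lem:qna}. Since $\|TU-T\|\le\|T\|\,\|U-I\|$, condition (d) implies (a).

Assume (c). To prove (d), we may suppose that $\|T\|=1$. Fix $0<\eta<\min\{1/5,\eps/4\}$ and put
$$
p(x):=\|Tx\|+\eta\|x\|.
$$
This is an equivalent norm, because $\eta\|x\|\le p(x)\le(1+\eta)\|x\|$. By (c), there are $S\in\Lin(X)$ and $x_0\in S_X$ such that
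\begin{equation}\label{eq:S}
\|S-I\|<\eta\quad\text{and}\quad p(Sx)\le p(Sx_0)\quad\text{for all }x\in B_X,
\end{equation}
where $\|S-I\|$ is computed in the original norm of $\Lin(X)$.

Put $z:=Sx_0$. Then $\|z\|\le1+\eta$, and \eqref{eq:S} gives $p(z)\ge\|TS\|\ge1-\eta$. Therefore
$$
\|Tz\|=p(z)-\eta\|z\|\ge1-\eta-\eta(1+\eta)>\tfrac12.
$$
Let $V$ be the operator given by Lemma~\ref{lem:absorb} for $z$, and set $U:=VS$. For every $x\in B_X$,
$$
\|TUx\|\le p(Sx)\le p(z)=\|TVz\|=\|TUx_0\|.
$$
Thus $TU$ attains its norm at $x_0$. Finally,
$$
\|U-I\|\le\|V-I\|\,\|S\|+\|S-I\|\le2\eta(1+\eta)^2+\eta<4\eta<\min\{1,\eps\}.
$$
In particular, $U$ is invertible.
\end{proof}

Recall that the quasi-norm $\alpha$ of a quasi-normed operator ideal $(\mathcal I,\alpha)$ satisfies $\alpha(TR)\le\alpha(T)\|R\|$ for $T\in\mathcal I(X,Y)$ and $R\in\Lin(X)$.

\begin{corollary}\label{cor:ideals}
Let $X$ have property A, let $Y$ be a Banach space, and let $(\mathcal I,\alpha)$ be a quasi-normed operator ideal. Every $T\in\mathcal I(X,Y)$ is the $\alpha$-limit of a sequence of operators in $\NA(X,Y)\cap\mathcal I(X,Y)$ having the same range as $T$. In particular,
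$$
\overline{\NA(X,Y)\cap\K(X,Y)}=\K(X,Y),
$$
so property A implies property A$^k$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:A} provides automorphisms $U_n\to I$ with $TU_n\in\NA(X,Y)$. These operators belong to $\mathcal I(X,Y)$, have range $T(X)$, and satisfy $\alpha(TU_n-T)\le\alpha(T)\|U_n-I\|\to0$.
\end{proof}

This answers \cite[Question~1.2]{MarSurvey}, while the equivalence of (a) and (b) in Theorem~\ref{thm:A} answers \cite[Problem~7.7]{CCJM}. The implication from A to A$^k$ cannot be reversed, since $c_0$ has property A$^k$ (see \cite[Section~3]{MarSurvey}). Our argument does not decide the analogous question for range spaces \cite[Question~1.3]{MarSurvey}.

\section{The Radon--Nikod\'ym property}\label{sec:RNP}

We now require the domain and the range to carry the same norm. The two norms of Huff's theorem are replaced by two distant regions of a single unit sphere. Near a vector $e$, we insert a non-dentable face. Near the direction of $Te$, we make the norm increase along the decompositions \eqref{eq:nondent}. Condition \eqref{eq:dominate} below ensures that only these two regions matter for operators close to $T$.

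\begin{proposition}\label{prop:local}
Let $T\in\Lin(X)$ be bounded below on a closed subspace $E$ without the RNP. Suppose that $e\in X$ and $f\in X^*$ satisfy
\begin{equation}\label{eq:dominate}
f(e)=0\quad\text{and}\quad f(Te)>\max\{\|T\|,\|Te\|,\|T^*f\|\}.
\end{equation}
Then, for every $\eps>0$, there is a norm $p$ on $X$ such that
\begin{equation}\label{eq:bounds}
(\|e\|+\eps)^{-1}\|x\|\le p(x)\le(\|f\|+\eps)\|x\|\quad\text{for all }x\in X,
\end{equation}
and $T\notin\overline{\NA(X_p)}$.
\end{proposition}
\begin{proof}
Note that \eqref{eq:dominate} forces $\|e\|>1$ and $\|f\|>1$. Let $c>0$ be such that $\|Tx\|\ge c\|x\|$ on $E$, and put
$$
m:=f(Te),\qquad M:=\max\{\|T\|,\|Te\|,\|T^*f\|\},\qquad L:=1+\frac{\|f\|\,\|T\|\,(\|e\|+1)}{m}.
$$
Fix $\mu\in(M,m)$, and choose $\eta\in(0,1)$ with
\begin{equation}\label{eq:eta}
\eta L\le\eps,\qquad\eta L(\|e\|+1)\le1,\qquad\text{and}\qquad M+\eta L\|T\|<\mu.
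\end{equation}

\medskip

\emph{Step 1: the norm.}
By (D3), the space $H:=E\cap\ker f\cap\ker T^*f$ fails the RNP. Take $D\subseteq\eta B_H$ and $d>0$ from Lemma~\ref{lem:nondent}, and let $(u_n)_n$ be a dense sequence in $D$. The set
$$
C:=\{\zeta e+u\colon|\zeta|\le1,\ u\in D\}
$$
is bounded and absolutely convex. It is also closed, being the sum of a compact set and a closed set. Let $q$ be the norm with unit ball $\cconv(B_X\cup C)$, so that
$$
(\|e\|+\eta)^{-1}\|x\|\le q(x)\le\|x\|.
$$
Define seminorms on $X$ by
$$
s_n(x):=\Big\|x-\frac{f(x)}{m}\,T(e+u_n)\Big\|\quad\text{and}\quad r(x):=|f(x)|+\eta\sum_{n=1}^\infty2^{-n}s_n(x).
$$
Since $s_n(x)\le L\|x\|$ for every $n$, we have
\begin{equation}\label{eq:r}
|f(x)|\le r(x)\le|f(x)|+\eta L\|x\|.
\end{equation}
Hence $p:=\max\{q,r\}$ is a norm satisfying \eqref{eq:bounds}. As $f$ vanishes on $C$, \eqref{eq:eta} and \eqref{eq:r} give $r\le1$ on $C$. Therefore
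\begin{equation}\label{eq:ball}
C\subseteq B_p\subseteq\cconv(B_X\cup C).
\end{equation}

\medskip

\emph{Step 2: a neighborhood of $T$.}
For $x\in B_X$, we have
$$
p(Tx)\le\max\{\|T\|,\ \|T^*f\|+\eta L\|T\|\}\le M+\eta L\|T\|.
$$
For $u\in D$, we have $f(T(e+u))=m$, and consequently
$$
r(T(e+u))\ge m\quad\text{and}\quad s_n(T(e+u))=\|T(u-u_n)\|.
$$
Also, $q(T(e+u))\le\|Te\|+\eta\|T\|\le M+\eta L\|T\|$. The sets $B_X$ and $e+D$ are bounded, and the seminorms $s_n$ are all $L$-Lipschitz. Since $M+\eta L\|T\|<\mu<m$, every $S$ in some neighborhood of $T$ satisfies
\begin{align}
&p(Sx)\le\mu&&\text{for }x\in B_X,\label{eq:one}\\
&q(S(e+u))\le\mu<r(S(e+u))&&\text{for }u\in D,\label{eq:two}\\
&\big|s_n(S(e+u))-\|T(u-u_n)\|\big|\le cd/8&&\text{for }u\in D,\ n\in\N.\label{eq:three}
\end{align}
We show that no such $S$ belongs to $\NA(X_p)$. Suppose that $p(Sx_0)=\|S\|_p$ for some $x_0\in B_p$.

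\medskip

\emph{Step 3: the maximum is attained on $e+D$.}
By \eqref{eq:ball}, we can write
$$
x_0=\lim_k\big(t_kb_k+(1-t_k)w_k\big)
$$
with $t_k\in[0,1]$, $b_k\in B_X$ and $w_k\in C\subseteq B_p$. Then \eqref{eq:one} yields
$$
\|S\|_p\le\liminf_k\big(t_k\mu+(1-t_k)\|S\|_p\big).
$$
Taking $u=0$ in \eqref{eq:two}, we see that $\|S\|_p\ge p(Se)>\mu$. Thus $t_k\to0$ and $x_0\in C$, say $x_0=\zeta_0e+u$.

The convex function $\zeta\mapsto p(S(\zeta e+u))$ attains its maximum over $\{|\zeta|\le1\}$ at a scalar $\theta$ of modulus one, and this maximum is $\|S\|_p$. Put $u_0:=\theta^{-1}u\in D$. Then $p(S(e+u_0))=\|S\|_p$. By \eqref{eq:two}, $p$ and $r$ agree on $S(e+D)$. Hence the function
$$
\Phi(v):=r(S(e+v))
$$
attains its maximum over $D$ at $u_0$.

\medskip

\emph{Step 4: the contradiction.}
Choose $n$ with $\|T(u_0-u_n)\|\le cd/8$, and put $\varphi(v):=s_n(S(e+v))$. By \eqref{eq:three}, $\varphi(u_0)\le cd/4$. If $v\in D$ and $\|v-u_0\|\ge d$, then
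$$
\varphi(v)\ge\|T(v-u_0)\|-\|T(u_0-u_n)\|-\frac{cd}{8}\ge\frac{3cd}{4}.
$$
The function $\Psi:=\Phi-\eta2^{-n}\varphi$ is convex and continuous, because it is obtained by deleting one term of the series that defines $r$. For every $v$ as above,
$$
\Psi(v)\le\Phi(u_0)-\eta2^{-n}\varphi(v)\le\Psi(u_0)-\eta2^{-n-1}cd.
$$
This bound extends to the closed convex hull of these points $v$. By \eqref{eq:nondent}, it then holds at $v=u_0$, which is absurd.
\end{proof}

\begin{theorem}\label{thm:one-norm}
Let $X$ be a Banach space without the RNP.
\begin{enumerate}
\item[\rm(a)] For every $\eps>0$, there are a norm $p$ on $X$ with
\begin{equation}\label{eq:close}
(1+\eps)^{-1}\|x\|\le p(x)\le(1+\eps)\|x\|\quad\text{for all }x\in X
\end{equation}
and a rank-one operator $N\in\Lin(X)$ with $N^2=0$ such that $I+N\notin\overline{\NA(X_p)}$.
\item[\rm(b)] Let $T\in\Lin(X)\setminus\KK I$ be an automorphism or, more generally, be bounded below on a closed subspace without the RNP. Then $T\notin\overline{\NA(X_p)}$ for some equivalent norm $p$.
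\end{enumerate}
\end{theorem}
\begin{proof}
For (a), take an Auerbach basis of a two-dimensional subspace of $X$ and extend its coordinate functionals. This gives $e_1,e_2\in S_X$ and $f_1,f_2\in S_{X^*}$ with $f_i(e_j)=\delta_{ij}$. Let $a:=1+\eps/2$ and $t>2/\eps$, and put
$$
N:=t\,f_1\otimes e_2,\qquad T:=I+N,\qquad e:=ae_1,\qquad f:=af_2.
$$
Then $N^2=0$, so $T$ is an automorphism. Moreover, $f(e)=0$ and
$$
\max\{\|T\|,\|Te\|,\|T^*f\|\}\le a(1+t)<a^2t=f(Te).
$$
Now apply Proposition~\ref{prop:local} with $E=X$ and with $\eps/2$ in place of $\eps$.

For (b), since $T\notin\KK I$, there is $e_0\in X$ such that $e_0$ and $Te_0$ are linearly independent. Take $f_0\in X^*$ with $f_0(e_0)=0$ and $f_0(Te_0)=1$. For $e=te_0$ and $f=tf_0$, we have $f(Te)=t^2$, whereas the maximum in \eqref{eq:dominate} is $O(t)$ as $t\to\infty$. Hence Proposition~\ref{prop:local} applies for large $t$.
\end{proof}

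\begin{corollary}\label{cor:RNP}
For a Banach space $X$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] $X$ has the RNP.
\item[\rm(b)] $\NA(X_p)$ is dense in $\Lin(X)$ for every equivalent norm $p$.
\item[\rm(c)] There is $\eps>0$ such that $\QNA(X_p)$ is dense in $\Lin(X)$ for every norm $p$ satisfying \eqref{eq:close}.
\end{enumerate}
\end{corollary}
\begin{proof}
The RNP is an isomorphic invariant and implies property A \cite{Bou} (see also \cite{Ste}), so (a) implies (b). Clearly, (b) implies (c). If $X$ fails the RNP, then Theorem~\ref{thm:one-norm}(a) and Lemma~\ref{lem:qna}, applied to the automorphism $I+N$, show that (c) fails.
\end{proof}

\section{Spaces containing \texorpdfstring{$c_0$}{c0}}\label{sec:c0}

The aim of this section is a norm for which the norm-attaining endomorphisms are nowhere dense. We first dispose of the operators that attain their norms at eigenvectors, such as the identity, which no renorming can eliminate.

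\subsection{Norm attainment at eigenvectors}
Let $\mathcal E(X)$ be the set of all $T\in\Lin(X)$ having an eigenvalue in $\KK$ of modulus $\|T\|$.

\begin{lemma}\label{lem:eigen}
If $\dim X\ge2$, then $\mathcal E(X)$ is nowhere dense in $\Lin(X)$.
\end{lemma}
\begin{proof}
Suppose that the interior $\mathcal U$ of $\overline{\mathcal E(X)}$ is nonempty. Both $\mathcal E(X)$ and $\mathcal U$ are invariant under multiplication by nonzero scalars. Hence there are $T\in\mathcal U$ and $x\in S_X$ with $\|T\|=1$ and $Tx=x$. The set $\{f\in B_{X^*}\colon f(x)=1\}$ is nonempty, convex, weak$^*$ compact and $T^*$-invariant. By the Markov--Kakutani theorem, it contains some $f$ with $T^*f=f$. Thus $H:=\ker f$ is a nonzero $T$-invariant subspace, and $X=\KK x\oplus H$.

Fix $a>1$ such that $T_1:=T+(a-1)f\otimes x\in\mathcal U$, and note that $T_1x=ax$. For $|\lambda|\ge a$, the operator $R_\lambda:=(\lambda I-T|_H)^{-1}\in\Lin(H)$ exists, depends continuously on $\lambda$, and has norm at most $(a-1)^{-1}$. Choose $w\in H\setminus\{0\}$, and then $g\in X^*$ with $g(x)=0$ and $g(R_aw)=-1$. Put $W:=f\otimes w+g\otimes x$.

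For every real $s$, one of the operators $T_1\pm sW$ has norm at least $\|T_1\|\ge a$. So there are nonzero real numbers $s_n\to0$ such that $S_n:=T_1+s_nW$ lies in $\mathcal U$ and $\|S_n\|\ge a$. Since $S_n\in\overline{\mathcal E(X)}$ and the non-invertible operators form a closed set, there is $\lambda_n\in\KK$ such that $|\lambda_n|=\|S_n\|\ge a$ and $\lambda_nI-S_n$ is not invertible. With respect to the decomposition $X=\KK x\oplus H$,
$$
\lambda_nI-S_n=\begin{pmatrix}\lambda_n-a&-s_ng|_H\\-s_nw&\lambda_nI-T|_H\end{pmatrix}.
$$
The lower right entry is invertible, so its Schur complement must vanish:
$$
\lambda_n-a=s_n^2\,g(R_{\lambda_n}w).
$$
It follows that $\lambda_n\to a$, and then that $\lambda_n=a-s_n^2+o(s_n^2)$. Thus $|\lambda_n|<a$ for large $n$, a contradiction.
\end{proof}

\subsection{Nowhere density}
From now on, $X$ contains an isomorphic copy of $c_0$ and $X^*$ is weak$^*$ separable. We define the norm in four steps.

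\begin{enumerate}
\item[(N1)] Fix a sequence in $X^*$ that separates the points of $X$. Let $G$ be its linear span over $\mathbb Q$, or over $\mathbb Q+i\mathbb Q$ in the complex case. Then $G$ is countable, and $\{g|_F\colon g\in G\}$ is dense in $F^*$ for every finite-dimensional subspace $F\subseteq X$. Let $(g_k,h_k)_k$ be a sequence in $G\times G$ such that
$$
J(g,h):=\{k\in\N\colon(g_k,h_k)=(g,h)\}
$$
is infinite for all $g,h\in G$.

\item[(N2)] Choose successive blocks $e_k$ of the basis of the copy of $c_0$, normalized in the supremum norm, with
$$
g_j(e_k)=h_j(e_k)=0\quad\text{for }j\le k.
$$
This is possible because only $2k$ linear conditions are imposed on $e_k$. The sequence $(e_k)_k$ is equivalent to the usual basis of $c_0$. Let $E$ be its closed span, and let $e_k^*\in X^*$ be extensions of its coordinate functionals with $K:=\sup_k\|e_k^*\|<\infty$.

\item[(N3)] Put
$$
q(x):=\max\Big\{\sup_k|e_k^*(x)|,\ 4K\dist(x,E)\Big\}.
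$$
This continuous seminorm is equivalent to the norm on $E$ and dominates a multiple of $\dist(\cdot,E)$, so it is an equivalent norm on $X$. Also, $q(e_k)=q^*(e_k^*)=1$. For $x\ne0$, we have $\limsup_k|e_k^*(x)|\le K\dist(x,E)\le q(x)/4$. Hence $|e_k^*(x)|\le q(x)/2$ for all large $k$, and for these $k$,
\begin{equation}\label{eq:flat}
q(x+te_k)=q(x)\quad\text{whenever }|t|\le q(x)/2.
\end{equation}

\item[(N4)] Define
$$
\psi_k(x):=\max\big\{|g_k(x)|^2,\ q(x)^2+|e_k^*(x)|^2\big\}+\max\big\{|h_k(x)|^2,\ q(x)^2+|e_k^*(x)|^2\big\}.
$$
Each of the two maxima is the square of a norm, and $2q^2\le\psi_k\le C_kq^2$ with $C_k:=4+q^*(g_k)^2+q^*(h_k)^2$. Put $\eps_1:=1$ and $\eps_k:=2^{-k}\eps_{k-1}/C_k$ for $k\ge2$. Then
\begin{equation}\label{eq:tail}
\sum_{j>k}\eps_jC_j\le2^{-k}\eps_k,
\end{equation}
and
$$
p(x):=\Big(\sum_{k=1}^\infty\eps_k\psi_k(x)\Big)^{1/2}
$$
is an equivalent norm on $X$.
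\end{enumerate}

\begin{lemma}\label{lem:diagonal}
Let $S\in\Lin(X_p)$ be nonzero and attain its norm at $x\in S_{X_p}$, and put $y:=Sx$. Suppose that $g,h\in G$ satisfy
\begin{equation}\label{eq:separate}
\min\{|g(x)|,|h(x)|\}>2q(x)\quad\text{and}\quad\min\{|g(y)|,|h(y)|\}<q(y).
\end{equation}
Then $e_k^*(Se_k)\to0$ as $k\to\infty$ in $J(g,h)$.
\end{lemma}
\begin{proof}
We may assume that $\|S\|_p=1$, so that $p(x)=p(y)=1$. We treat the case $|g(y)|<q(y)$; the other case is symmetric. The sequence $z_k:=Se_k$ is bounded. Hence there is $t\in(0,q(x)/2]$, independent of $k$, such that
\begin{equation}\label{eq:near-y}
|g(y\pm tz_k)|<q(y\pm tz_k)\quad\text{for all }k.
\end{equation}

Let $k\in J(g,h)$ be large enough for \eqref{eq:flat} to hold. For $j<k$, the functionals $g_j$, $h_j$ and $e_j^*$ vanish at $e_k$, so $\psi_j(x\pm te_k)=\psi_j(x)$. The same equality holds for $j=k$. Indeed, $g(e_k)=h(e_k)=0$, and $q^2+|e_k^*|^2\le2q(x)^2$ at the three points $x$ and $x\pm te_k$. By \eqref{eq:separate}, $\psi_k$ takes the value $|g(x)|^2+|h(x)|^2$ at each of them. Estimating the remaining terms by \eqref{eq:tail}, we obtain
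\begin{equation}\label{eq:upper}
p(y\pm tz_k)^2\le p(x\pm te_k)^2\le1+2^{-k}\eps_k\,q(x)^2.
\end{equation}

On the other hand, the first maximum in $\psi_k$ equals $q^2+|e_k^*|^2$ at $y$ and, by \eqref{eq:near-y}, at $y\pm tz_k$. Apply the parallelogram identity to $|e_k^*|^2$, and convexity to $q^2$ and to all the other terms of $p^2$. This gives
$$
\frac{p(y+tz_k)^2+p(y-tz_k)^2}{2}\ge1+\eps_kt^2|e_k^*(z_k)|^2.
$$
Comparing with \eqref{eq:upper}, we get $|e_k^*(Se_k)|^2\le2^{-k}t^{-2}q(x)^2$.
\end{proof}

\begin{theorem}\label{thm:nowhere}
Let $X$ be a Banach space that contains an isomorphic copy of $c_0$ and has weak$^*$ separable dual. Then there is an equivalent norm $p$ on $X$ such that $\NA(X_p)$ is nowhere dense in $\Lin(X)$.
\end{theorem}
\begin{proof}
Let $p$ be the norm in (N4), and suppose that $\overline{\NA(X_p)}$ has interior points. By Lemma~\ref{lem:eigen}, it contains a nonempty open set $\mathcal U$ disjoint from $\mathcal E(X_p)$. Choose $T\in\mathcal U$ and $\delta>0$ with $T+j\delta I\in\mathcal U$ for $1\le j\le4$. Then choose $S_j\in\mathcal U\cap\NA(X_p)$ with $\|S_j-T-j\delta I\|_q<\delta/3$. Since $e_k^*(e_k)=q(e_k)=q^*(e_k^*)=1$, we have
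\begin{equation}\label{eq:apart}
|e_k^*(S_ie_k)-e_k^*(S_je_k)|\ge\delta/3\quad\text{for all }k\in\N\text{ and }i\ne j.
\end{equation}
Let $S_j$ attain its norm at $x_j\in S_{X_p}$, and put $y_j:=S_jx_j$. As $S_j\notin\mathcal E(X_p)$, the vectors $x_j$ and $y_j$ are linearly independent.

We claim that, whenever $i\ne j$,
\begin{equation}\label{eq:lines}
\KK x_i=\KK y_j\quad\text{or}\quad\KK x_j=\KK y_i.
\end{equation}
Otherwise, neither $x_i$ nor $x_j$ lies in $\KK y_i\cup\KK y_j$. A vector space is not the union of two proper subspaces, so some functional vanishes at $y_i$ and at neither $x_i$ nor $x_j$. Multiplying it by a large scalar and using (N1), we find $g\in G$ with
$$
|g(x_i)|>2q(x_i),\qquad|g(x_j)|>2q(x_j),\qquad|g(y_i)|<q(y_i).
$$
In the same way, we find $h\in G$ with
$$
|h(x_i)|>2q(x_i),\qquad|h(x_j)|>2q(x_j),\qquad|h(y_j)|<q(y_j).
$$
Lemma~\ref{lem:diagonal} now applies to both $S_i$ and $S_j$ with the same pair $(g,h)$. Since $J(g,h)$ is infinite, this contradicts \eqref{eq:apart}, and the claim follows.

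There are six unordered pairs of indices. By \eqref{eq:lines}, at least six ordered pairs $(i,j)$ therefore satisfy $\KK x_i=\KK y_j$. Two of them have the same second index, so $\KK x_i=\KK x_l$ for some $i\ne l$. Applying \eqref{eq:lines} to $i$ and $l$, we get $\KK x_l=\KK y_l$ or $\KK x_i=\KK y_i$. Both are impossible.
\end{proof}

\begin{remark}
Theorem~\ref{thm:nowhere} covers every separable space containing $c_0$. We do not know whether its conclusion holds for every separable space without the RNP.
\end{remark}

\end{document}
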